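# Worst-Case Reallocation in a Full Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Memory reallocation asks how to keep objects of varying sizes in disjoint intervals of $M$ cells under insertions and deletions. The overhead of an update is the volume moved divided by the size of the updated object. Even if the memory may be completely full, polylogarithmic overhead is achievable in expectation (Jin, 2026). For guarantees that hold on every update, the known bounds were $O(M)$ and $\Omega(M^{1/14})$. We show that the correct exponent is $1/3$:

1. We give a deterministic allocator with overhead $M^{1/3+o(1)}$ on every update.
2. We prove that overhead $\Omega(M^{1/3})$ is necessary, even for randomized allocators that only need to succeed with high probability.
3. We show that allocators keeping their objects in a prefix of the memory need overhead $\Omega(\sqrt M)$. Using both ends of the memory therefore gives a polynomial advantage.

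The allocator adapts the transfer sections that Azar, Bhore, Dey, Panigrahi, Vardi and Zhang introduced for fully-dynamic sorting.

## 1 Introduction

Storing objects of different lengths in a bounded space is one of the oldest problems in computing. Each object needs consecutive cells, so deletions leave holes that later objects may not fit. An allocator that is to use all of its memory must sometimes move objects. How much must it move in a single update?

This is the *memory reallocation* problem [NT01, BFF+17, Kus23, FKSW24, Jin26]. If an $\varepsilon$ fraction of the memory is always free, a folklore algorithm has overhead $O(1/\varepsilon)$. Randomization does much better on average. Jin [Jin26] obtained expected overhead $\mathrm{polylog}(1/\varepsilon)$, and $\mathrm{polylog}(M)$ when all $M$ cells may be occupied. His allocator occasionally performs very expensive rebuilds, and he showed that this is unavoidable. His lower bound on the second moment of the overhead implies that deterministic and high-probability guarantees are $\Omega(\varepsilon^{-1/14})$, or $\Omega(M^{1/14})$ in a full memory. He left the tight bound open. For a full memory, no published worst-case guarantee known to us beats the trivial $O(M)$. This leads to our question:

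> *What is the smallest overhead that can be guaranteed on every update when the memory may be full?*

### 1.1 Our Results

**Upper bound.** Our main result is the following.

**Theorem 1.** *There is a deterministic allocator for $M$ cells, all of which may be occupied, whose overhead on every update is at most*
$$M^{1/3}\cdot 2^{O(\sqrt{\log M\log\log M})}=M^{1/3+o(1)}.$$

The subpolynomial factor comes from reducing the number of distinct sizes. It is not needed if that number is bounded.

**Theorem 2.** *If at most $K$ distinct sizes are present at any time, there is a deterministic allocator with overhead $O(K^3M^{1/3})$ on every update.*

**Lower bound.** The exponent in both theorems is optimal, and Theorem 2 is optimal up to a constant factor for every fixed $K\ge4$.

**Theorem 3.** *Let $M$ be sufficiently large and let $r=\lfloor M^{1/3}/30\rfloor$. No deterministic allocator has overhead at most $r$ on every update. No randomized allocator has overhead at most $r$ on each update with probability at least $1-M^{-2}$, even against an oblivious adversary. Both statements hold when at most four distinct sizes are present at any time.*

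**Prefix allocators and extra space.** A *prefix allocator* keeps its objects packed from address $0$ without gaps. Jin proved that deterministic prefix allocators need overhead $\Omega(M^{1/4})$. A stronger bound separates them from general allocators.

**Theorem 4.** *Every deterministic prefix allocator has worst-case overhead $\Omega(\sqrt M)$.*

Our lower bound also survives when some cells are guaranteed to be free.

**Theorem 5.** *If at least $f\ge1$ cells are always free, the worst-case overhead is $\Omega\big((M/(f\log M))^{1/3}\big)$. A worst-case bound that depends only on the free fraction $\varepsilon$ must be $\Omega(\varepsilon^{-1/3})$.*

Thus the exponent is $1/3$ whenever $f=M^{o(1)}$. We do not obtain a matching upper bound for larger $f$, and we do not determine the optimal second moment.

### 1.2 Our Techniques

**Few Sizes (Theorem 2).** Our starting point is the fully-dynamic sorting structure of Azar et al. [ABD+26]. They must also carry a hole to the end of an array that has no spare cells. Their idea is to let a few elements sit out of order, in *transfer sections*, so that the hole can pass the ordered sections without shifting them. We use this idea, though none of their theorems.

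Here the ordered sections are runs of equal-sized objects. A hole can pass a run cheaply only if its length is a multiple of the object size in that run. We overcome this in two ways. For sizes at most $s$, transfer sections absorb the remainders, so that every run starts at a multiple of its own size. This has overhead $O(K^3s)$. For sizes above $s$, a transfer section travels slowly through the other objects, with overhead $O(K\sqrt{M/s})$. The two layouts grow from opposite ends of the memory, and $s\approx M^{1/3}$ balances their costs.

**Arbitrary Sizes (Theorem 1).** Following Jin, we glue objects into bundles whose total sizes take few values, using an argument of Erdős and Sárközy [ES92]. Jin periodically takes many bundles apart at once, which we cannot afford. We instead form bundles of bundles along a shallow tree over time, and spread the gluing over later updates. The schedule is a deamortized logarithmic method [BS80, OvL81].

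**Lower Bound (Theorem 3).** Earlier bounds for prefix allocators use two sizes with no short additive relation [FKSW24, Jin26], and our last step follows that pattern. A general allocator can escape such an argument by moving its free space through the memory. We prevent this with a parity argument. The memory is kept full with one odd-sized object, the *marker*, in place of the free space. At any moment we may replace the marker by an object too large for later updates to move. That object must be placed at an end of the memory, which forces the marker to stay near an end.

### 1.3 Related Work

**Memory Allocation.** Without moves, an allocator can be forced to waste all but an $O(1/\log M)$ fraction of its memory [Rob74, LNO96]. Kuszmaul [Kus23] obtained expected overhead $O(\log(1/\varepsilon))$ for objects of size at most $\varepsilon^4M$. Farach-Colton et al. [FKSW24] obtained expected overhead $\widetilde O(\varepsilon^{-1/2})$ for all sizes. Jin [Jin26] improved this to $O(\log^4\varepsilon^{-1}(\log\log\varepsilon^{-1})^2)$ and proved an $\Omega(\log\varepsilon^{-1})$ lower bound on the expectation. The deamortized allocator of Bender et al. [BFF+17] moves volume $O(z/\varepsilon+\Delta)$ on an update of size $z$, where $\Delta$ is the largest object size.

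**Arrays Without Spare Cells.** Shifting a run by moving elements from one of its ends to the other goes back to the rotated lists of Munro and Suwanda [MS80]. That structure and the one in [ABD+26] store elements of unit size, so divisibility plays no role in them.

### 1.4 Organization of the Paper

Section 2 fixes the model, and Section 3 illustrates both layouts on two sizes. Sections 4 and 5 prove Theorems 2 and 1. Section 6 proves Theorem 3, and Section 7 proves Theorems 4 and 5. The proofs of two auxiliary lemmas appear in the appendix.

## 2 Preliminaries

We use the model of [Jin26]. The memory has cells $0,\dots,M-1$ and is initially empty. Objects have positive integer sizes, and the live objects have total size at most $M$. After each insertion or deletion, the live objects must occupy disjoint intervals of cells.

The *cost* of an update is the size of the updated object plus the total size of the other objects whose addresses change. The *overhead* is the cost divided by the size of the updated object. Computation is not charged. Logarithms are to base 2.

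**Layouts.** A *slot* is a pair consisting of an address and a size. A *layout* is a set of slots occupying disjoint intervals. For layouts $L$ and $L'$, let $d(L,L')$ be the total size of the slots that belong to exactly one of them. Objects of equal size are interchangeable, so it suffices to design layouts.

**Lemma 6.** *Suppose the live objects fill the slots of $L$, and the sizes in $L'$ are those present after an update of size $z$. Then the allocator can pass to $L'$ at cost at most $d(L,L')+z$.*

We write $z^n$ for a sequence of $n$ consecutive objects of size $z$.

## 3 Intuition: Two Sizes

Suppose we want to keep $x$ objects of size $a$ and $y$ objects of size $b$ packed from address $0$. In the sorted layout $a^xb^y$, deleting an object of size $a$ generally shifts every object of size $b$.

One remedy is the layout
$$a^{\,x-(x\bmod b)}\;\; b^{\,y}\;\; a^{\,x\bmod b},$$
whose last part is a transfer section. The middle run now starts at a multiple of $b$. When its start changes, it changes by $ab$, and the old and new runs have the same slots wherever they overlap. An update therefore costs $O(ab)$. This is good when the sizes are small.

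For large sizes we let the transfer section travel. New objects of size $a$ collect at the right end. Once they have total size about $R$, they form a parcel that moves left through the objects of size $b$. The parcel has about $R/a$ insertions in which to reach the first run before the next parcel is ready, so it advances about $Ma/R$ cells per insertion. Deletions run the process backwards. An update costs $O(R+Ma/R)$, and $R=\sqrt{Ma}$ gives overhead $O(\sqrt{M/a})$.

The next section extends both constructions to many sizes. The main difficulty is that a small update must not disturb the large transfer sections needed by larger objects.

## 4 Layouts for Few Sizes

Throughout this section, at most $K$ distinct sizes are present, and $n_z$ is the number of objects of size $z$.

### 4.1 Small Objects: Aligned Runs

Suppose all sizes are at most $s$. A size has *scale* $\ell$ if it lies in $[2^\ell,2^{\ell+1})$. Define
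$$D_\ell=K\,2^{\ell+1},\qquad B_\ell(z)=\max\{0,\;n_z-D_\ell\}.$$

We build the layout from address $0$, without gaps, in phases $\ell=\lfloor\log s\rfloor,\dots,1,0$. Phase $\ell$ is as follows.

1. For each size $y$ of scale $\ell$ that is present, in decreasing order:
   - (a) For each $z>y$, in decreasing order, append the fewest objects of size $z$ that make the number of size-$z$ objects placed so far divisible by $y$.
   - (b) Append $B_{\ell+1}(y)$ objects of size $y$. These form the *run* of $y$.
2. For each $z\ge2^\ell$, in decreasing order, append objects of size $z$ until $B_\ell(z)$ of them have been placed.

After phase $0$, append all remaining objects in decreasing order of size. Every object outside a run is called a *transfer object*.

**Claim 7.** *The construction is well defined. At the start of phase $\ell$, exactly $B_{\ell+1}(z)$ objects of each size $z\ge2^{\ell+1}$ have been placed, and no smaller objects. The run of $y$ starts at a multiple of $y$.*

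*Proof.* The second statement is vacuous for the first phase. Assume it holds for phase $\ell$, and fix $z\ge2^\ell$. Before step 1(a) first considers $z$ in this phase, exactly $B_{\ell+1}(z)$ objects of size $z$ have been placed, either in earlier phases or in the run of $z$.

If $B_{\ell+1}(z)=0$, step 1(a) never appends an object of size $z$. Otherwise $B_\ell(z)-B_{\ell+1}(z)=D_\ell$. Step 1(a) is executed at most $K$ times in the phase, and each time it appends fewer than $2^{\ell+1}$ objects of size $z$. In both cases the count does not exceed $B_\ell(z)$, so step 2 establishes the statement for the next phase.

When the run of $y$ begins, only larger objects have been placed, and the number of each size is divisible by $y$. ∎

**Lemma 8.** *Inserting or deleting an object of size $z$ changes this layout by distance $O(K^3sz)$.*

*Proof.* Let $\ell$ be the scale of $z$. The phases above $\ell$ depend only on the counts of sizes at least $2^{\ell+1}$, so they produce the same slots in both layouts. Call everything placed after these phases the *tail*.

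In either layout, the tail contains at most $D_{\ell+1}$ transfer objects of any one size. For sizes at least $2^{\ell+1}$ this follows from Claim 7. A size of scale $\ell'\le\ell$ has at most $D_{\ell'+1}$ objects outside its run. Hence the transfer objects in the tail have total size at most
$$W=K\,s\,D_{\ell+1}\le4K^2sz.$$

Now consider the run of a size $y$ in the tail. If $y$ is present in only one of the two layouts, its run is empty. Otherwise, let $V_y$ be the total size of the objects larger than $y$. Those of them that come after the run are transfer objects in the tail, so the run starts in $[V_y-W,\,V_y]$. The update changes $V_y$, and the length of the run, by at most $z$ each. Each endpoint of the run therefore moves by at most $W+2z$.

Both versions of the run start at multiples of $y$, so their slots agree on their overlap. The run thus contributes at most $2(W+2z)$ to the distance. The total distance is at most $2W+2K(W+2z)=O(K^3sz)$. ∎

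### 4.2 Medium Objects: Traveling Transfer Sections

Suppose all sizes are at most $R$. We add the sizes to the layout one at a time. Let $S$ be a layout that is packed from address $0$, has length at most $M$, and contains no object of size $z$. Put $q=\lfloor R/z\rfloor\ge R/(2z)$.

For $n=iq+j$ with $0\le j<q$, define the packed layout
$$E_z(S,n)=\begin{cases}S\;z^{\,j}&\text{if } i=0,\\[2pt] z^{(i-1)q}\;S^-\;z^{\,q}\;S^+\;z^{\,j}&\text{if } i\ge1.\end{cases}$$
Here $S^-$ consists of the objects whose address in $S$ is less than
$$g=M(1-j/q),$$
and $S^+$ consists of the others. We call $z^{(i-1)q}$ the *run*, and take the run to be empty when $i=0$. The other objects of size $z$ have total size less than $2R$. Note that $E_z(S,0)=S$.

**Claim 9.** $d\big(E_z(S,n),E_z(S',n)\big)\le d(S,S')+4R$.

*Proof.* A slot of $S$ is translated by an amount that depends only on $n$ and on its address in $S$. So a slot common to $S$ and $S'$ gives a slot common to the two extensions. The runs coincide. The other objects of size $z$ contribute at most $2R$ from each layout. ∎

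**Claim 10.** $d\big(E_z(S,n),E_z(S,n+1)\big)\le 4Mz/R+6R$.

*Proof.* We first determine which slots of $S$ are translated differently.

- If $i=0$, no slot of $S$ is translated in either layout. This includes the case $n+1=q$, where $g=M$ in the new layout.
- If $i\ge1$ and $j<q-1$, then $g$ decreases by $M/q$. Only slots with addresses in $[g-M/q,\,g)$ are affected.
- If $i\ge1$ and $j=q-1$, then $g=M/q$. In the new layout every slot of $S$ is translated by $iqz$, as the slots of $S^+$ already were. Only slots with addresses in $[0,\,M/q)$ are affected.

The affected slots start in an interval of length $M/q$, so they have total size at most $M/q+R$ in each layout.

The run for $n$ is contained in the run for $n+1$. Outside the former, each layout has at most $2q$ objects of size $z$. The distance is therefore at most $2(M/q+R)+4R\le4Mz/R+6R$. ∎

The *medium layout* is obtained from the empty layout by applying $E_z(\cdot,n_z)$ for each size $z$ in increasing order.

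**Lemma 11.** *Inserting or deleting an object of size $z$ changes the medium layout by distance at most $4Mz/R+6R+4KR$.*

*Proof.* The steps before $z$ are unchanged. Claim 10 bounds the distance after the step for $z$. By Claim 9, each later size that is present adds at most $4R$. Absent sizes add nothing. ∎

### 4.3 Putting it Together

*Proof of Theorem 2.* Let $s=\lceil M^{1/3}\rceil$ and $R=s^2$. Call a size *small* if it is at most $s$, *medium* if it lies in $(s,R]$, and *large* otherwise.

As in [FKSW24], we pack the large objects at the left end, here in sorted order. The medium layout follows immediately after them. The small objects use the mirror image of the layout in Section 4.1, starting from the right end. Neither side has gaps and the total size is at most $M$, so the two sides never overlap.

Consider an update of size $z$, and recall that $M\le s^3$.

- If $z$ is small, the distance is $O(K^3sz)$ by Lemma 8.
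- If $z$ is medium, then $M/R\le s$ and $R<sz$, so the distance is $O(Ksz)$ by Lemma 11.
- If $z$ is large, the distance is at most $2M<2sz$.

Lemma 6 completes the proof. ∎

## 5 Arbitrary Sizes

We maintain a partition of the objects into *bundles*. Each bundle is stored contiguously and is presented to the allocator of Theorem 2 as a single object.

Let $k=\lceil\log M\rceil$. We use the following consequence of the argument in [ES92], which is also the basis of Jin's allocator.

**Lemma 12.** *Any list of positive integers with sum at most $M$ can be partitioned into groups of at most $k$ members so that the group sums take at most $Q=O(\log^3M)$ distinct values.*

Set
$$h=\left\lceil\sqrt{\log M/\log\log M}\,\right\rceil,\qquad b=\lceil M^{1/h}\rceil,\qquad \beta=k^h.$$
Each of $h$, $b$, $\beta$ and $Q$ is at most $2^{O(\sqrt{\log M\log\log M})}$.

### 5.1 Description of the Clusters

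We treat each scale separately. Fix a scale, and number its updates $1,2,\dots$. For $0\le i\le h$, a *level-$i$ epoch* is a set of updates of the form $\{(j-1)b^i+1,\dots,jb^i\}$.

Every live object has a *birth date*, which is an update number and may be reset. A newly born object forms a level-0 *cluster*. A level-$i$ cluster is a union of at most $k$ level-$(i-1)$ clusters, all born in one level-$i$ epoch. Any two clusters are disjoint or nested, and each has at most $\beta$ objects. The *top cluster* of an object is the cluster of highest level that contains it.

The clusters record which objects we intend to glue, and the bundles record which have been glued so far. Every bundle is a cluster.

### 5.2 Handling an Update

Update $t$ is processed in three steps.

1. **Release.** Take the top cluster of an object with the earliest birth date, if there is one. If the update is a deletion, also take the top cluster of the deleted object. Discard these clusters, together with all clusters and bundles inside them. Their surviving objects, and the inserted object if any, are born at time $t$. Each becomes a singleton cluster and a singleton bundle.

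2. **Group.** For $i=1,\dots,h$ in order, do the following if $t$ ends a level-$i$ epoch. The live objects born in this epoch are partitioned into level-$(i-1)$ clusters. Apply Lemma 12 to the total sizes of these clusters. The unions of the resulting groups become the level-$i$ clusters of the epoch.

3. **Glue.** For each $i=1,\dots,h$, take $2\beta+1$ unprocessed, surviving level-$i$ clusters of the most recently ended level-$i$ epoch, or all of them if fewer remain. Process each as follows. If it is not already contained in a bundle, then it is a union of bundles, and we replace those bundles by one.

At most $2\beta+1$ objects are born in an update, so a level-$i$ epoch has at most $(2\beta+1)b^i$ level-$i$ clusters. All of them are processed or discarded before the next level-$i$ epoch ends. A processed cluster remains inside a bundle until it is discarded.

**Claim 13.** *After each update, the bundles of one scale have at most $(h+1)(2b+1)\max\{Q,2\beta+1\}$ distinct sizes.*

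*Proof.* There are at most $M$ live objects, and every update deletes an oldest object or resets its birth date. Hence every birth date lies within the last $M\le b^h$ updates.

Consider a bundle, and let $i$ be the highest level at which this set is a cluster. We claim that its objects were born within the last $2b^{i+1}$ updates. For $i=h$ this follows from the previous paragraph.

For $i<h$, suppose otherwise. Then the level-$(i+1)$ epoch containing these birth dates ended at least $b^{i+1}$ updates ago. The bundle therefore lies in a level-$(i+1)$ cluster that has been processed. That cluster is strictly larger than the bundle, by the choice of $i$, and yet it is contained in a bundle. This is a contradiction.

For each $i$, the bundles thus come from at most $2b+1$ level-$i$ epochs. The level-$i$ clusters of one epoch have at most $Q$ distinct sizes if $i\ge1$, and at most $2\beta+1$ if $i=0$. ∎

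### 5.3 Overhead Bound

*Proof of Theorem 1.* There are at most $\log M+1$ scales. By Claim 13, the bundles of all scales together have at most $K=2^{O(\sqrt{\log M\log\log M})}$ distinct sizes.

On an update of size $z$, compare the sets of bundles before and after the three steps. Using the allocator of Theorem 2, first delete the bundles that disappeared, and then insert those that appeared. Throughout this process the live bundles form a subset of the old set or of the new set. So their total size is at most $M$, and they have at most $K$ distinct sizes.

The deleted and inserted bundles contain $O(h\beta^2)$ objects. All of these have the same scale as $z$, so their total size is $O(h\beta^2z)$. An object changes its address only if its bundle is replaced or moved. The cost is therefore $O(K^3M^{1/3}\cdot h\beta^2z)$, which gives the stated overhead. ∎

## 6 A Worst-Case Lower Bound

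We now prove Theorem 3. Suppose a deterministic allocator has overhead at most $r=\lfloor M^{1/3}/30\rfloor$ on all the update sequences described below. In particular, an update of size $z$ cannot move an object of size greater than $rz$. Since $M$ is large, $r\ge2$.

### 6.1 The instance

Let $a=14r$. Objects of size $a$ or $a+2$ are called *regular*.

We first insert a permanent object $Z$ of size $\lfloor M/2\rfloor$ or $\lfloor M/2\rfloor+1$, chosen so that the number $m$ of remaining cells is odd. All later updates have size at most $(2r+1)(a+2)<38r^2$. Since $M\ge27000r^3$, the object $Z$ never moves.

Let $n=\lfloor m/(a+2)\rfloor$, and note that $n\ge800r^2$. For $t=0,\dots,n$, the state $X_t$ consists of $Z$ and the following objects:

- $t$ objects of size $a+2$;
- $\lfloor(m-t(a+2))/a\rfloor$ objects of size $a$;
- one *marker*, of size $(m-t(a+2))\bmod a$.

The marker has odd size, because $m$ is odd and $a$ is even. Every state fills the memory and has at least $n$ regular objects.

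### 6.2 The adversary

The *main sequence* builds $X_0$ and then visits $X_1,\dots,X_n$. To pass from $X_t$ to $X_{t+1}$, it deletes the marker and one or two objects of size $a$. It then inserts an object of size $a+2$ and the new marker.

The allocator must also be able to serve two kinds of branches.

**Merging.** From any $X_t$, delete the marker and $2r$ regular objects. Then insert one object $Y$ whose size is the total size freed. This size is odd and satisfies
$$r(a+2)<|Y|\le(2r+1)(a+2).$$

**Probing.** Immediately after inserting $Z$, or immediately after a merge, pick one of the first $\lfloor2\log M\rfloor+1$ primes, $p$. Since $M$ is large, $p\le a$. Delete all regular objects. Insert objects of size $p$ while the total size permits, and fill any remaining space with one last object.

At most four distinct sizes are present at any point of these sequences.

### 6.3 The analysis

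We first locate the objects that probing cannot move.

**Lemma 14.** *The object $Z$ touches an end of the memory. After a merge, $Y$ touches an end of the interval formed by the other $m$ cells.*

*Proof.* We give the argument for $Z$. It then applies verbatim to $Y$ within the remaining interval.

Suppose there are $g_1>0$ cells to the left of the object and $g_2>0$ cells to its right. The number $g_1g_2\le M^2$ has at most $2\log M$ prime divisors. So some available prime $p$ divides neither $g_1$ nor $g_2$. Probe with $p$.

All probing updates have size at most $a+2$, so the object does not move. At the end both sides are full, and at least one side contains only objects of size $p$. Then $p$ divides the length of that side, a contradiction. ∎

From now on, addresses are measured within the interval of $m$ cells. In each $X_t$, the regular objects to the left of the marker have even addresses. Those to its right have odd addresses.

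**Lemma 15.** *In each $X_t$, one side of the marker has at most $6r^2$ regular objects.*

*Proof.* Perform a merge. Its total cost is at most $2r|Y|$, so the number of regular objects that it deletes or moves is at most $2r|Y|/a\le6r^2$.

By Lemma 14, $Y$ is placed at an end. If it is at the left end, all remaining regular objects have odd addresses. Then every regular object that was left of the marker has been deleted or moved. If $Y$ is at the right end, all remaining regular objects have even addresses, and the same conclusion holds for those that were right of the marker. ∎

Call a regular object *changed* in step $t$ if it is inserted, deleted or moved in passing from $X_t$ to $X_{t+1}$. A step has at most five updates, so at most $5r(a+2)/a\le6r$ objects are changed.

By reflecting the memory if necessary, assume that in $X_0$ at most $6r^2$ regular objects are to the right of the marker. This remains true in every state. Indeed, if it holds in $X_t$, then at least $n-6r^2$ regular objects have even addresses. More than $6r^2$ of them are unchanged, and so are left of the marker in $X_{t+1}$. Lemma 15 then applies to the right side.

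Let $N=\lfloor n/2\rfloor\ge400r^2$. In every state, the first $N$ regular objects lie to the left of the marker. Let $c_t(j)$ be the number of objects of size $a+2$ among the first $j$ regular objects of $X_t$, and define
$$\Phi_t=\sum_{j=1}^Nc_t(j).$$

**Lemma 16.** $|\Phi_{t+1}-\Phi_t|\le36r^2$.

*Proof.* Let $x$ be an unchanged object among the first $N$ regular objects of $X_t$. Its address is even, so it is left of the marker in both states.

Suppose that in $X_t$ it is preceded by $u$ objects, of which $v$ have size $a+2$. Let $u'$ and $v'$ be the corresponding numbers in $X_{t+1}$. Its address is the same in both states, so
$$au+2v=au'+2v'.$$
The two sets of predecessors differ only in changed objects, so $|2(v-v')|\le12r<a$. Hence $v=v'$ and $u=u'$.

It follows that $c_t(j)=c_{t+1}(j)$ whenever the $j$th regular object of $X_t$ is unchanged. This covers all but at most $6r$ indices $j\le N$. Each other index $j$ is at most $6r$ places after an index $j_0\ge0$ at which the two functions agree. Both $c_t(j)$ and $c_{t+1}(j)$ then lie in $[c_t(j_0),\,c_t(j_0)+6r]$. Summing over these indices proves the lemma. ∎

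*Proof of Theorem 3.* We have $\Phi_0=0$. The state $X_n$ has at most one object of size $a$, so $\Phi_n\ge N(N-1)/2$. By Lemma 16,
$$N(N-1)/2\le36r^2n\le108r^2N.$$
This gives $N\le216r^2+1$, contradicting $N\ge400r^2$.

Now consider a randomized allocator. The sequences of Section 6.2 can be fixed in advance, for example by always deleting the oldest eligible objects. Together they form a tree with
$$O(nM\log M)=O(M^{5/3}\log M)$$
updates. Suppose each update has overhead greater than $r$ with probability at most $M^{-2}$. By a union bound, some choice of the random bits gives overhead at most $r$ on the whole tree. Fixing those bits yields a deterministic allocator, which we have ruled out. ∎

## 7 Prefix Allocators and Extra Space

*Proof of Theorem 4.* Let the overhead be at most an integer $r$. We may assume that $2r+1\le M/2$. Insert $\lfloor M/4\rfloor$ objects of size $2$, and then one object of size $2r+1$.

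Deleting the small objects cannot move the large one, and afterwards the large one must be at address $0$. So it was placed at address $0$ when it was inserted. That insertion changed the address of every small object from even to odd. Hence $2\lfloor M/4\rfloor\le r(2r+1)$. ∎

*Proof of Theorem 5.* We use a scaling reduction, as in [Jin26]. Let $u$ be an integer with $M\bmod u\ge f$, and let $m=\lfloor M/u\rfloor$. Suppose we have an allocator for $M$ cells that supports total size $M-f$.

To serve a full memory of $m$ cells, multiply all sizes by $u$. The total is at most $mu\le M-f$. When the given allocator puts an object at address $\phi$, put it at $\lfloor\phi/u\rfloor$. Since $\phi+uz\le\phi'$ implies $\lfloor\phi/u\rfloor+z\le\lfloor\phi'/u\rfloor$, the objects remain disjoint and fit in $m$ cells. The overhead does not increase, so by Theorem 3 it is $\Omega(m^{1/3})$.

For the first statement, Chebyshev's estimate gives a prime $p=O(\log M)$ that does not divide $\lfloor M/f\rfloor$. Then $u=pf$ satisfies $M\bmod u\ge f$.

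For the second statement, let $M$ be the largest odd integer not exceeding $1/\varepsilon$. Then $M-1\le(1-\varepsilon)M$, so we may take $f=1$ and $u=2$. ∎

## 8 Closing Remarks

We have shown that the worst-case overhead of reallocation in a full memory is $M^{1/3+o(1)}$, and that randomization does not lower the exponent of a high-probability guarantee. With a bounded number of sizes, at least four, the answer is $\Theta(M^{1/3})$.

Several questions remain. The first is whether overhead $\varepsilon^{-1/3+o(1)}$ is achievable when $\varepsilon M$ cells are free and $M$ is arbitrarily large. Our aligned runs rely on exact divisibility, so their cost depends on the integer sizes and not only on $\varepsilon$. The second is whether the subpolynomial factor in Theorem 1 can be removed. A bundling scheme with polylogarithmic worst-case parameters would reduce it to a polylogarithm. The optimal second moment is also still open. Finally, we have counted only moved volume, and have not tried to make the bundling step computationally efficient.

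## AI Methodology

This paper was written by an AI model. The proofs have not been refereed or machine-checked.

## Appendix A: Omitted Proof from Section 2

*Proof of Lemma 6.* Leave in place every surviving object whose slot belongs to both $L$ and $L'$. The other live objects and the unfilled slots of $L'$ have the same multiset of sizes, so we can match them. Apart from an inserted object, every object placed in this way comes from a slot of $L\setminus L'$. These have total size at most $d(L,L')$. ∎

## Appendix B: Omitted Proof from Section 5

We use the sunflower lemma [ER60]: any family of more than $k!\,(p-1)^k$ distinct $k$-element sets contains $p$ sets whose pairwise intersections are all equal.

*Proof of Lemma 12.* Suppose $N\ge4k^2$ members of the list are still ungrouped, and let $p=\lfloor N/(2k^2)\rfloor$. Then $p\ge2$ and $p\ge N/(4k^2)$.

The number of $k$-element subsets of these members is at least $(N/k)^k\ge(2kp)^k$. Their sums take at most $M\le2^k$ values. So at least $(kp)^k>k!\,(p-1)^k$ of them have the same sum, and $p$ of those form a sunflower.

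Removing the common intersection leaves $p$ disjoint nonempty sets, each with at most $k$ members and all with the same sum. Make them groups. This uses one value of the sum and removes at least a $1/(4k^2)$ fraction of the ungrouped members.

The list has at most $M$ members, so fewer than $4k^2$ remain after $O(k^2\log M)$ rounds. Make each of these a group by itself. The number of distinct sums is $O(k^2\log M)=O(\log^3M)$. ∎
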